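# A short proof of the Gröchenig–Stöckler theorem on Gabor frames with totally positive windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Stöckler proved that a totally positive function of finite type at least two generates a Gabor frame over $\alpha\mathbb Z\times\beta\mathbb Z$ if and only if $\alpha\beta<1$. We prove both directions using only calculus, a dimension count and Parseval's identity. The main step compares an arbitrary sequence with one explicit alternating sequence and counts sign changes on a circle. It gives an explicit lower frame bound. With Schoenberg's factorization, the same argument proves the recent extension to all continuous integrable totally positive windows, without Fredholm theory.

## 1. Introduction

The Gabor system $\mathcal G(g,\alpha,\beta)$ consists of the functions $g_{j,l}(t)=e^{2\pi i\beta lt}g(t-\alpha j)$, $j,l\in\mathbb Z$. It is a *frame* if there are $A,B>0$ such that
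$$A\|F\|_2^2\le\sum_{j,l}|\langle F,g_{j,l}\rangle|^2\le B\|F\|_2^2\qquad\text{for all }F\in L^2(\mathbb R).$$

A nonzero function $g\in L^1(\mathbb R)$ is *totally positive* if $\det[g(x_j-y_k)]\ge0$ for all $x_1<\dots<x_n$ and $y_1<\dots<y_n$. It is of *finite type $M$* if its Fourier transform $\hat g(\xi)=\int g(t)e^{-2\pi it\xi}\,dt$ has the form
$$\hat g(\xi)=Ce^{2\pi i\tau\xi}\prod_{\nu=1}^M(1+2\pi i\delta_\nu\xi)^{-1},\qquad C>0,\quad \tau\in\mathbb R,\quad \delta_\nu\in\mathbb R\setminus\{0\}.\tag{1}$$

**Theorem 1** (Gröchenig–Stöckler [GS]). *Let $g$ be totally positive of finite type $M\ge2$, and let $\alpha,\beta>0$. Then $\mathcal G(g,\alpha,\beta)$ is a frame if and only if $\alpha\beta<1$.*

### Known proofs

I know of three proofs that $\alpha\beta<1$ is sufficient.

1. The original proof [GS] constructs left inverses of the matrices $[g(x+\alpha j-k/\beta)]_{j,k}$ from carefully chosen finite submatrices and bounds them by compactness. It rests on the Schoenberg–Whitney theorem [SW], which decides when the determinants above are strictly positive.

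2. Kloos and Stöckler [KS] use the Zak transform to pass to exponential B-splines. They then apply the Schoenberg–Whitney theorem for Tchebycheffian B-splines.

3. De Dios Pont, Gröchenig, Liehr, Shafkulovska and Taylor [DGLST] proved the strongest known result, Theorem 2 below. They use the de Boor–Friedland–Pinkus theorem on infinite totally positive matrices [BFP], the description of the zeros of the Zak transform [KS, VU], spectral invariance, Fredholm theory and limit operators.

In all three, necessity comes from the density theorem and the Balian–Low theorem.

**Theorem 2** ([DGLST]). *The conclusion of Theorem 1 holds for every continuous totally positive $g\in L^1(\mathbb R)$.*

Theorem 2 was known earlier for windows of Gaussian type [GRS] and for rational $\alpha\beta$ [G].

### What is new

The contribution of this paper is the proof. **Section 2 is a complete proof of Theorem 1 and uses none of the results just listed.** It involves no determinants, B-splines or operator theory, and it inverts no matrix.

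The new step is the pointwise estimate (5), together with its proof by comparison. It gives the sampling inequality of Proposition 5, and hence the lower frame bound, with an explicit constant. Without the constant, Proposition 5 is contained in [DGLST, Theorem 1.2].

The last two sections are supplements and are not needed for Theorem 1. Section 3 extends the proof to Theorem 2. Section 4 recovers the further assertion of [GS] that there is a compactly supported dual window.

### Sources of ideas

The reduction to a sampling inequality is standard [RS]. Choosing one sample between consecutive zeros of $\sum_k(-1)^kg(t-k)$ is Gröchenig's idea [G], and the role of alternating data goes back to [BFP]. Lemma 3 is a case of the classical variation diminishing property on the circle [MSW]. Lemma 4 is a case of a theorem in [KS], where Rolle's theorem is also used.

Comparison with an Euler spline after periodization is modelled on Cavaretta's proof of Kolmogorov's inequality [C]. Slowly varying weights are a standard device for proving decay of inverse matrices. Krishtal and Wu [KW] combine them with an alternation argument for specially selected nodes.

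## 2. Proof of Theorem 1

### 2.1. Setup

Translating $g$ or multiplying it by a nonzero constant does not affect the frame property. A dilation replaces $(\alpha,\beta)$ by $(\alpha\beta,1)$ and preserves the class (1). So we may assume that $\beta=1$ and $g=g_M$, where
$$g_\nu=e_{a_1}*\dots*e_{a_\nu},\qquad e_a(t)=\begin{cases}e^{-at}\,\mathbf 1_{[0,\infty)}(t),&a>0,\\ -e^{-at}\,\mathbf 1_{(-\infty,0)}(t),&a<0,\end{cases}$$
and $a_\nu=1/\delta_\nu$. Indeed, $\hat e_a(\xi)=(a+2\pi i\xi)^{-1}$. Each $g_\nu$ is real and is $O(e^{-\lambda|t|})$ for some $\lambda>0$. For $\nu\ge2$ it is continuous.

For a bounded sequence $c=(c_k)_{k\in\mathbb Z}$ put
$$S_\nu c(t)=\sum_kc_k\,g_\nu(t-k),\qquad S=S_M.$$
The function $e^{at}e_a(t)$ is constant except for a unit jump at $0$. This has two consequences. First,
$$e^{a_1t}S_1c(t)\ \text{ is constant on each }[k,k+1)\text{ and jumps by }e^{a_1k}c_k\text{ at }k.\tag{2}$$
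Second, for $\nu\ge2$ the function $S_\nu c=e_{a_\nu}*S_{\nu-1}c$ satisfies
$$e^{a_\nu v}S_\nu c(v)-e^{a_\nu u}S_\nu c(u)=\int_u^ve^{a_\nu t}S_{\nu-1}c(t)\,dt.\tag{3}$$

### 2.2. Two lemmas on signs

Let $N$ be a positive even integer. We say that a real $N$-periodic function *alternates* if it takes nonzero values of alternating sign at some points $t_0<t_1<\dots<t_N=t_0+N$.

**Lemma 3.** *If $d$ is a real $N$-periodic sequence and $Sd$ alternates, then no $d_k$ is zero.*

*Proof.* Suppose that $S_\nu d$ alternates at $t_0,\dots,t_N$, where $\nu\ge2$. By (3), each interval $(t_{j-1},t_j)$ contains a point $s_j$ at which $S_{\nu-1}d$ has the sign of $S_\nu d(t_j)$. So $S_{\nu-1}d$ alternates at $s_N-N,s_1,\dots,s_N$.

By induction, $S_1d$ alternates, say at $t_0,\dots,t_N$. By (2), each of the $N$ intervals $(t_{j-1},t_j]$ contains an integer $k$ with $d_k\ne0$. These $N$ integers fill a whole period. ∎

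**Lemma 4.** *The function $E(t)=\sum_k(-1)^kg(t-k)$ has a zero $z$ such that $E>0$ on $(z,z+1)$.*

*Proof.* Let $E_\nu(t)=\sum_k(-1)^kg_\nu(t-k)$, so that $E_\nu(t+1)=-E_\nu(t)$. By (2), $E_1$ is not identically zero and is a multiple of $e^{-a_1t}$ on $[0,1)$. So it has a constant strict sign on $(0,1)$.

Suppose that $E_{\nu-1}$ has a constant strict sign on some interval $(u,u+1)$. By (3), $e^{a_\nu t}E_\nu(t)$ is strictly monotone on $[u,u+1]$, so $E_\nu$ has at most one zero there. It does have a zero $z$ there, because it is continuous and $E_\nu(u+1)=-E_\nu(u)$. Its zero set is therefore $z+\mathbb Z$, and it has a constant strict sign on $(z,z+1)$.

By induction this holds for $\nu=M$. If the sign is negative, replace $z$ by $z+1$. ∎

### 2.3. The comparison argument

Fix a compact interval $I\subset(z,z+1)$ and put
$$\eta=\min_IE,\qquad K=\sup_{z\le t\le z+1}\ \sum_k(1+|k|)\,|g(t-k)|,\qquad \rho=K/\eta .$$
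Then $\eta>0$ and $1\le\rho<\infty$.

**Proposition 5.** *Let $x_j\in j+I$ for all $j\in\mathbb Z$. Then every finitely supported sequence $c$ satisfies*
$$\sum_j|Sc(x_j)|^2\ \ge\ \frac{\eta^3}{12K}\sum_k|c_k|^2.\tag{4}$$

*Proof.* Since $g$ is real, we may assume that $c$ is real. We show that for every $m\in\mathbb Z$,
$$|c_m|\le\frac2\eta\,\sup_j\frac{|Sc(x_j)|}{1+|j-m|/\rho}.\tag{5}$$
This implies (4): square, bound the supremum by the sum over $j$, sum over $m$, and use $\sum_{n\in\mathbb Z}(1+|n|/\rho)^{-2}\le1+2\rho\le3\rho$.

By an integer translation it suffices to prove (5) for $m=0$. Suppose that it fails. Then $c_0\ne0$, and after rescaling $c$ we have, for some $\theta<1$,
$$c_0=2\rho,\qquad |Sc(x_j)|\le\theta\,\eta\,(\rho+|j|)\quad\text{for all }j.$$

*Periodize $c$.* Let $\tilde c_k=\sum_lc_{k+lN}$, so that $S\tilde c(t)=\sum_lSc(t+lN)$. Since $Sc$ decays exponentially, $\max_{|j|\le N/2}|S\tilde c(x_j)-Sc(x_j)|\to0$ as $N\to\infty$. We can therefore fix an even $N$ so large that
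$$\tilde c_0=2\rho,\qquad|S\tilde c(x_j)|<\eta\,(\rho+|j|)\quad\text{for }|j|\le N/2.\tag{6}$$

*Define the comparison sequence.* Let
$$b_k=(-1)^kw_k,\qquad w_k=2\rho+\operatorname{dist}(k,N\mathbb Z).$$
Since $|w_k-w_j|\le|k-j|$, we have
$$|Sb(x_j)-w_jE(x_j)|\le\sum_k|k-j|\,|g(x_j-k)|\le K=\eta\rho .$$
Also $(-1)^jE(x_j)=E(x_j-j)\ge\eta$. Hence
$$(-1)^jSb(x_j)\ge\eta\,(w_j-\rho)=\eta\,(\rho+|j|)\quad\text{for }|j|\le N/2.\tag{7}$$

*Subtract.* The sequence $d=b-\tilde c$ is $N$-periodic. By (6) and (7), $(-1)^jSd(x_j)>0$ for $-N/2\le j<N/2$. These $N$ points $x_j$ are increasing and lie in $(z-N/2,z+N/2)$. Together with $x_{-N/2}+N$, they show that $Sd$ alternates. But $d_0=0$, contradicting Lemma 3. ∎

### 2.4. The system is a frame if $\alpha<1$

Put $Q_x(c)=\sum_j|Sc(x+\alpha j)|^2$. Let $F$ be bounded with compact support, and let $c(x)$ be the finitely supported sequence $(F(x-k))_k$. Then $\langle F,g_{j,l}\rangle$ is the $l$-th Fourier coefficient of the $1$-periodic function $\sum_kF(x-k)g(x-\alpha j-k)$. By Parseval's identity, for any $u\in\mathbb R$,
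$$\sum_{j,l}|\langle F,g_{j,l}\rangle|^2=\int_u^{u+1}Q_x(c(x))\,dx,\qquad\text{while}\qquad\|F\|_2^2=\int_u^{u+1}\|c(x)\|_2^2\,dx.\tag{8}$$

The Cauchy–Schwarz inequality gives $Q_x(c)\le B\|c\|_2^2$, where
$$B=\Big(\sup_t\sum_k|g(t-k)|\Big)\Big(\sup_t\sum_j|g(t+\alpha j)|\Big)<\infty .$$

If $\alpha<1$, choose $I$ of length $\alpha$. For every $x$, each of the disjoint intervals $j+I$ contains a point of $x+\alpha\mathbb Z$. Proposition 5 gives
$$Q_x(c)\ge A\|c\|_2^2,\qquad A=\frac{\eta^3}{12K}.$$
By (8), both frame inequalities hold on a dense subspace of $L^2(\mathbb R)$, and therefore on all of it.

### 2.5. The system is not a frame if $\alpha\ge1$

Suppose that it is a frame with lower bound $A$. Given $u\in\mathbb R$ and a finitely supported $c$, apply (8) to $F=\sum_kc_k\mathbf 1_{[u-k,\,u-k+\varepsilon)}$, divide by $\varepsilon$, and let $\varepsilon\to0$. Since $Q_x(c)$ is continuous in $x$, we get
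$$Q_u(c)\ge A\|c\|_2^2.\tag{9}$$

If $\alpha=1$, let $c_k=(-1)^k$ for $|k|\le n$ and $c_k=0$ otherwise. Since $E(z+j)=0$,
$$Sc(z+j)=\sum_{|k|\le n}(-1)^kg(z+j-k)=-\sum_{|k|>n}(-1)^kg(z+j-k).$$
Use the first sum for $|j|>n$ and the second for $|j|\le n$. This gives $Sc(z+j)=O(e^{-\lambda|\,|j|-n\,|})$. So $Q_z(c)$ stays bounded as $n\to\infty$, while $\|c\|_2^2=2n+1$. This contradicts (9).

If $\alpha>1$, choose $c\ne0$ supported in $\{-n,\dots,n\}$ with $Sc(\alpha j)=0$ for $|j|<n$. This is possible because there are $2n+1$ unknowns and $2n-1$ equations. By Cauchy–Schwarz,
$$\frac{Q_0(c)}{\|c\|_2^2}\le\sum_{|j|\ge n}\ \sum_{|k|\le n}|g(\alpha j-k)|^2=O\big(e^{-2\lambda(\alpha-1)n}\big).$$
This again contradicts (9) for large $n$. Theorem 1 is proved. ∎

**Remark.** A bi-infinite sampling set with all gaps at most $\alpha<1$ also meets every $j+I$. So Proposition 5 gives the lower sampling inequality in the maximum gap theorem of [GS] as well.

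## 3. All totally positive windows: proof of Theorem 2

Sections 2.3–2.5 use only that $g$ is real, continuous and exponentially decaying, and that Lemmas 3 and 4 hold for it. So it suffices to extend the two lemmas.

We use Schoenberg's theorem [S]. Up to null sets, the integrable totally positive functions are exactly those with
$$\hat g(\xi)=Ce^{-\sigma\xi^2+2\pi i\tau\xi}\prod_\nu\frac{e^{2\pi i\delta_\nu\xi}}{1+2\pi i\delta_\nu\xi},$$
and they decay exponentially. Here $C>0$, $\sigma\ge0$ and $\tau\in\mathbb R$. The $\delta_\nu$ form an empty, finite or infinite sequence of nonzero reals, and $0<\sigma+\sum\delta_\nu^2<\infty$.

Functions of finite type $1$ are discontinuous, and finite type $M\ge2$ has been treated. So assume that $\sigma>0$ or that the product is infinite.

**Approximation.** For $n\ge2$, keep only the factors with $\nu\le n$, and replace $e^{-\sigma\xi^2}$ by $(1+\sigma\xi^2/n)^{-n}$. This defines functions $g^{(n)}$ of finite type at least $2$. Their Fourier transforms tend to $\hat g$ pointwise and are bounded by a fixed multiple of $(1+\xi^2)^{-1}$.

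If $d$ is $N$-periodic, the $l$-th Fourier coefficient of $Sd$ is
$$\frac1N\,\hat g(l/N)\sum_{k=0}^{N-1}d_ke^{-2\pi ikl/N}.$$
By dominated convergence, $\sum_kd_kg^{(n)}(\cdot-k)\to Sd$ uniformly.

**Lemma 3.** If $Sd$ alternates, then so do these approximants for large $n$. Hence no $d_k$ is zero.

**Lemma 4 for a finite product.** Up to a translation and a constant, $g$ is a Gaussian $e^{-st^2}$ convolved with finitely many functions $e_a$. Put $q=e^{-s}$ and $y=e^{2st}$. Jacobi's triple product identity gives
$$\sum_k(-1)^ke^{-s(t-k)^2}=e^{-st^2}\prod_{n\ge1}(1-q^{2n})(1-q^{2n-1}y)(1-q^{2n-1}y^{-1}).$$
The real zero set is $\frac12+\mathbb Z$, so the lemma holds for the Gaussian. The induction step in the proof of Lemma 4 then adds the factors $e_a$ one at a time.

**Lemma 4 for an infinite product.** We have $E\not\equiv0$, because $\hat g(1/2)\neq0$ is one of its Fourier coefficients. Each approximant of $E$ is nonnegative on an interval $[u_n,u_n+1]$ with $u_n\in[0,2]$. Passing to a subsequence, we find that $E\ge0$ on some interval of length one.

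Write $g=a\,e_a*g^\circ$, where $a=1/\delta_1$ and $g^\circ$ again has an infinite product. Let $E^\circ$ be the corresponding alternating sum, so that $(e^{at}E)'=ae^{at}E^\circ$.

Let $[u,u+1]$ be any interval on which $E^\circ$ does not change sign. One exists by the first paragraph, applied to $g^\circ$. Then $e^{at}E$ is monotone on this interval, and this has two consequences.

* (i) $E(u)\ne0$. Otherwise $E$ would vanish at both endpoints, and hence identically.
* (ii) The zero set of $E$ is $J+\mathbb Z$ for a nonempty closed interval $J$ of length less than one, possibly a point.

Suppose that $J$ has an interior point $v$. Then $E^\circ(v)=0$. Statement (ii) holds for every window with an infinite product, so it holds for $g^\circ$. It follows that $E^\circ$ does not change sign on $[v,v+1]$. Now (i) with $u=v$ gives $E(v)\neq0$, a contradiction.

So $J$ is a point, which proves Lemma 4 for $g$. Theorem 2 follows. ∎

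## 4. Compactly supported dual windows

A function $\psi$ is a *dual window* for $\mathcal G(g,\alpha,\beta)$ if $\mathcal G(\psi,\alpha,\beta)$ satisfies the upper frame inequality and $F=\sum_{j,l}\langle F,g_{j,l}\rangle\psi_{j,l}$ for all $F\in L^2(\mathbb R)$. As in [GS], we find one by solving finite linear systems. The classical count of zeros of a spline replaces the Schoenberg–Whitney theorem.

**Theorem 6.** *Let $g$ be as in (1), with $\tau=0$ and $M\ge2$. Let $\alpha\beta<1$ and $r=\lfloor1/(1-\alpha\beta)\rfloor$. Let $\Omega$ be any open interval of length $rM/\beta$ that contains $[-\alpha,\alpha]$. Then there is a bounded, piecewise continuous dual window with compact support in $\Omega$.*

*Proof.* Normalize as in Section 2.1. It suffices to find a real, bounded, piecewise continuous $\psi$ with compact support in $\Omega$ such that
$$\sum_j\psi(x+\alpha j)\,g(x+\alpha j-k)=\begin{cases}1,&k=0,\\0,&k\in\mathbb Z\setminus\{0\},\end{cases}\tag{10}$$
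for all $x\in[0,\alpha)$, and hence for all real $x$. Indeed, the upper bound of Section 2.4 applies to $\psi$. The computation behind (8), together with (10), gives $\sum_{j,l}\langle F,g_{j,l}\rangle\langle\psi_{j,l},G\rangle=\langle F,G\rangle$ for bounded compactly supported $F$ and $G$. This identity extends to $L^2(\mathbb R)$ by density.

*Step 1: choice of points.* Fix $x$ and put $x_j=x+\alpha j$. For $p<q$ define
$$Z(p,q)=\#\big(\mathbb Z\cap(x_p,x_q)\big),\qquad\Delta(p,q)=q-p+1-Z(p,q).$$
Since $\alpha<1$, enlarging $[p,q]$ never decreases $\Delta$. Call $[p,q]$ *admissible* if $x_p<0<x_q$ and $x_p,x_q\in\Omega\setminus\mathbb Z$.

The smallest admissible interval has $x_p\in[-\alpha,0)$ and $x_q\in(0,\alpha]$, so it has $\Delta\le2\le M$.

The largest has $\Delta\ge M$. To see this, note that $(r+1)\alpha<r$. So $\Omega$ contains at least $(r+1)M$ points $x_j$ and at most $rM$ integers. Moreover, every $x_j\in\Omega$ outside the largest admissible interval is itself an integer.

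Moving an endpoint outward to the next non-integer $x_j$ raises $\Delta$ by at most one. We can therefore fix an admissible $[p,q]$ with $\Delta(p,q)=M$.

*Step 2: a linear system.* For a real vector $v=(v_p,\dots,v_q)$ let
$$h(t)=\sum_{j=p}^qv_j\,g(x_j-t).$$
The partial fraction expansion of $\hat g$ shows that $g$ is annihilated by $\prod_{a_\nu>0}(\frac d{dt}+a_\nu)$ on $(0,\infty)$ and by $\prod_{a_\nu<0}(\frac d{dt}+a_\nu)$ on $(-\infty,0)$. So $h$ is an exponential polynomial between consecutive points $x_j$. Also, its restriction to $\mathbb R\setminus[x_p,x_q]$ lies in a fixed space of dimension $M$.

Let $V$ be the space of those $v$ for which this restriction is zero. Then
$$\dim V\ge q-p+1-M=Z(p,q).$$
We claim that the map $T_x:V\to\mathbb R^{Z(p,q)}$, which lists the values of $h$ at the integers in $(x_p,x_q)$, is injective. It is then bijective.

*Step 3: injectivity.* Suppose that $v\in V$ is nonzero and $T_xv=0$. Taking Fourier transforms shows that $h\not\equiv0$. Let $[x_{p'},x_{q'}]$ be a maximal run of intervals $[x_j,x_{j+1}]$ on none of which $h$ vanishes identically. Put $Z=Z(p',q')$.

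Up to sign, $g(-t)$ is the convolution of $e_{-a_1},\dots,e_{-a_M}$. As in Section 2.1, we get functions $h=h_M,h_{M-1},\dots,h_1$ related by (3), with $-a_\nu$ in place of $a_\nu$. The function $h_1$ has constant sign, possibly zero, on each $[x_j,x_{j+1})$. Since $h$ vanishes just outside the run, the continuous functions $h_2,\dots,h_M$ vanish at both its ends.

The $Z$ integers cut the run into $Z+1$ pieces. On each piece, $h$ vanishes at both ends but not identically, so by (3) the function $h_{M-1}$ takes both signs there. Thus $h_{M-1}$ has at least $Z+1$ sign changes in the run.

Each further use of (3) gains a sign change, because of the zeros at the two ends. So $h_1$ has at least $Z+M-1$ sign changes in the run. It has at most $q'-p'-1$. Therefore $\Delta(p',q')\ge M+1$, contradicting $\Delta(p',q')\le\Delta(p,q)=M$.

*Step 4: conclusion.* There is thus a unique $v(x)\in V$ for which $h(0)=1$ and $h$ vanishes at all other integers.

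Changing $x$ only translates $h$, so for fixed $p,q$ the space $V$ does not depend on $x$. Under a small change of $x$, the interval $[p,q]$ stays admissible, $(x_p,x_q)$ contains the same integers, and $T_x$ varies continuously. So $v(\cdot)$ is continuous on a closed interval centred at $x$.

Cover $[0,\alpha]$ by finitely many such intervals, and partition $[0,\alpha)$ accordingly. On each part put $\psi(x+\alpha j)=v_j(x)$ for $p\le j\le q$, and $\psi(x+\alpha j)=0$ for all other $j$. This $\psi$ has the required properties. ∎

**Remark.** The arXiv version of [GS] gives the support interval $[-rm/\beta-\alpha,\ rn/\beta+\alpha]$, where $m$ and $n$ count the positive and negative $\delta_\nu$. For $m,n\ge1$, Theorem 6 gives the smaller interval $(-rm/\beta,\ rn/\beta)$.

For $m=0$, it gives that support bound with the endpoint $-\alpha$ moved outward by an arbitrarily small amount. This adjustment is necessary. In that case $g$ vanishes on $[0,\infty)$, so the duality relation would force a dual window supported in $[-\alpha,\infty)$ to equal $\beta/g$ on $(-\alpha,0)$, which is not square integrable. The case $n=0$ is symmetric.
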